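# On two phase transitions in multivariate spline regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A univariate free-knot spline with $k$ pieces can be estimated from $n$ noisy values, in polynomial time, with total squared error $O(k\log n)$. We show that the rate and the running time each undergo a phase transition in the number $D$ of variables.

For piecewise polynomials on an unknown partition into $k$ convex cells, the minimax rate under the least favourable design is $k\log n$ when $D\le2$ and $k^2\log n$ when $D\ge3$. The factor $k^2$ persists on the regular lattice. Continuity of the spline brings the coefficient of $\log n$ back to order $k$.

For ridge splines with $k$ knots, that is, one-hidden-layer networks, the rate $k\log n$ survives in every dimension. However, assuming that sparse noisy linear equations over large fields are hard, every polynomial-time estimator has worst-case risk at least of order $k^{1+\gamma}$ for some $\gamma>0$. Uniformly random equations give this in dimension seven, and a structured random system gives it in the plane.

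## 1. Introduction

### 1.1 Overview

We observe

$$Y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$

where $X=(x_1,\dots,x_n)$ is a known design in $[0,1]^D$ and the $\varepsilon_i$ are independent $N(0,\sigma^2)$. The target is $\theta_0=(f_0(x_i))_{i\le n}$, under squared Euclidean loss.

For $D=1$ and equispaced points, Shen, Han and Han [SHH20] determined the minimax rate over splines of degree $d$ and smoothness $d_0$ with $k$ free pieces, extending [GHZ20]. Past a boundary $k_0\le d+2$ the rate is $\sigma^2k\log(en/k)$, and below it the logarithm is iterated. Dynamic programming attains the former rate [FKLW08]. These facts support $\ell_0$ methods: a piece costs a logarithm, and the optimal error is reached efficiently.

This paper asks whether the same holds in several variables. A univariate spline can be described by its pieces or by its knots. For $D\ge2$ the two descriptions give different classes, and each loses one of the two properties.

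**Pieces.** Replace intervals by convex cells, and let $\mathcal R_D(d,d_0,k)$ be the minimax risk under the least favourable design. Our first main result states that, for $d+3\le k\le n^{1/3}$,

$$\mathcal R_D(d,-1,k)\asymp\begin{cases}\sigma^2k\log n,&D\le2,\\ \sigma^2k^2\log n,&D\ge3.\end{cases}\tag{1.2}$$

Here $d_0=-1$ means that jumps are allowed. For continuous splines the risk is $O(\sigma^2(k\log n+k^2\log k))$ in every dimension. Thus *from dimension three on, continuity decides whether the coefficient of $\log n$ is linear or quadratic in the number of pieces.*

Rates linear in $k$ are known for cells of bounded complexity, such as boxes [CG21]. Alon and Onn [AO99] showed that $n$ points in $\mathbb R^3$ can have $n^{\Theta(k^2)}$ splittings into $k$ parts with disjoint convex hulls. This does not give (1.2), because filling the gaps between disjoint convex sets can require quadratically many further cells [Cha84]. The lower bound needs $O(k)$ convex cells that tile the cube and still have order $k^2$ free parameters. We construct such a tiling. Its two crossing families of cells are inspired by [Cha84] and [AE84].

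**Knots.** Replace knots by hyperplanes, which gives the ridge splines of [PN23]. Least squares has risk $O(\sigma^2k\log n)$ on every design. Our second main result is a reduction showing that, under a decoding hypothesis, *no polynomial-time estimator improves on the raw data by more than a constant factor* at some $n\asymp k^{1+\gamma}$. The dimension is fixed, and the estimator may output any vector.

Exact training of such networks is NP-hard in the plane [FH23], but this says nothing about attaining a statistical rate. The hardness results for learning them in [KS09, DV21, LZZ24] let the dimension grow. The closest statistical results concern sparse linear regression with a general design matrix [ZWJ14, KKMR24, BDT24]. From the last two we take the idea of planting a near-cancellation in the design. The new difficulty is that a design point has only $D$ coordinates in which to hide it.

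Three limitations should be stated at the outset. The second result is conditional, and its planar version uses a new hypothesis. On the lattice, (1.2) is determined only up to the factor $\log n$. For continuous splines we do not know whether the term $k^2\log k$ is needed.

Sections 2 and 3 state the results, and Sections 4 and 5 prove them. Auxiliary lemmas are in the Appendix.

### 1.2 Notation

Write $[a;b]=\{a,\dots,b\}$ and $t_+^0=\mathbf 1\{t>0\}$. For a prime $p$ and $c\in\mathbb F_p$, let $[c]\in[0;p-1]$ be its integer representative. Constants $c,C$, and those in $\lesssim,\gtrsim,\asymp$, depend only on $D$ and $d$ unless stated otherwise. A least squares estimator (LSE) over $\Theta\subset\mathbb R^n$ is a measurable minimizer of $\|Y-\theta\|$ over the closure of $\Theta$.

## 2. Splines on free convex partitions

A *convex partition* is a list of compact convex sets $P_1,P_2,\dots$ with nonempty, pairwise disjoint interiors and union $[0,1]^D$. Let $\iota(x)$ be the index of the first cell containing $x$.

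Fix $d\ge0$ and $d_0\in[-1;d-1]$. A *$(d,d_0,k)$-spline* is a function $f(x)=q_{\iota(x)}(x)$, where the partition has at most $k$ cells and the $q_i$ are polynomials of degree at most $d$. When $d_0\ge0$ we also require $f\in C^{d_0}$. Let $\Theta_X(d,d_0,k)$ be the set of vectors $(f(x_i))_{i\le n}$, and put

$$\mathcal R_D(d,d_0,k)=\sup_X\ \inf_{\tilde\theta}\ \sup_{\theta\in\Theta_X(d,d_0,k)}\mathbb E_\theta\|\tilde\theta-\theta\|^2 .$$

**Theorem 2.1.** *Let $d+3\le k\le n^{1/3}$.*

1. *If $D\le2$, then $\mathcal R_D(d,d_0,k)\asymp\sigma^2k\log n$.*
2. *If $D\ge3$, then $\mathcal R_D(d,-1,k)\asymp\sigma^2k^2\log n$.*
3. *If $D\ge3$ and $d_0\ge0$, then $\sigma^2k\log n\lesssim\mathcal R_D(d,d_0,k)\lesssim\sigma^2(k\log n+k^2\log k)$.*

The upper bounds are attained by least squares and allow misspecification. Let $\psi$ denote $k\log n$, $k^2\log n$ and $k\log n+k^2\log k$ in the three cases respectively.

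**Proposition 2.2.** *Let $2\le k\le n$ and $\delta>0$. For every design and every $\theta_0\in\mathbb R^n$, the LSE over $\Theta=\Theta_X(d,d_0,k)$ satisfies*

$$\mathbb E_{\theta_0}\|\hat\theta-\theta_0\|^2\le(1+\delta)\inf_{\theta\in\Theta}\|\theta-\theta_0\|^2+C(D,d,\delta)\,\sigma^2\psi .$$

The quadratic growth does not depend on an irregular design.

**Proposition 2.3.** *Let $D\ge3$, $k\ge7$ and $X=\{1/N,\dots,N/N\}^D$ with $N\ge Ck^4$. The minimax risk over $\Theta_X(0,-1,k)$ is at least $c\sigma^2k^2$.*

**Remark 2.4.** The bounds in part 3 agree when $k\log k\le\log n$. In that range continuity reduces the risk by a factor of order $k$. For $D=1$ and $k\ge d+3$, by contrast, $d_0$ has no effect on the rate.

**Remark 2.5.** León and Ziegler [LZ18] studied the space of partitions of $\mathbb R^D$ into $k$ convex cells and its dimension. One separating hyperplane per pair of cells gives the upper bound $D\binom k2$. Lemma 4.1, with six more cells to fill the exterior of a box, shows that the dimension is of order $k^2$ for every $D\ge3$.

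## 3. Ridge splines

Let $\Theta^{\rm rid}_X(d,k)$ be the set of vectors $(f(x_i))_{i\le n}$ with

$$f(x)=\sum_{j=1}^kc_j(\langle w_j,x\rangle-t_j)_+^d,\qquad c_j,t_j\in\mathbb R,\quad w_j\in\mathbb R^D .$$

The cases $d=0$ and $d=1$ are threshold and ReLU networks.

**Proposition 3.1.** *For $2\le k\le n$ and every design, the LSE has risk $O(\sigma^2k\log n)$ over $\Theta_X^{\rm rid}(d,k)$. For $D=1$, a polynomial-time estimator attains this bound.*

We now describe the decoding problems. Let $A$ be a random $n$-row matrix over $\mathbb F_p$. Let $\omega$ be a uniform vector of unknowns. Let $e$ have independent entries, each zero with probability $1-\eta$ and uniform otherwise.

Call the ensemble *hard* if every randomized polynomial-time algorithm has advantage $o(1)$, as $p\to\infty$ along the primes, in distinguishing $(A,A\omega+e)$ from $(A,w)$ with $w$ independent and uniform. This is a sparse learning-parity-with-noise problem in the sense of [Ale03, ADINZ17]. We use two ensembles.

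- **$\mathsf U(r,\delta)$, for $r\ge3$ and $0<\delta<1$.** There are $p$ unknowns, $n=\lceil p^{r+1+\delta}\rceil$ independent rows, and $\eta=p^{-\delta}$. Each row is given by a uniform ordered list of $2r$ distinct unknowns with independent uniform nonzero coefficients.
- **$\mathsf P$.** Let $K=p^{17}$, $M=p^{16}$ and $\eta=1/p$. The $n=Kp^2$ rows are indexed by $(u,\xi,j)\in[0;K-1]\times[0;p-1]^2$. Such a row is the linear form
$$\alpha_u+\xi\beta_u+j\lambda_u+y_{j,v}\tag{3.1}$$
in the unknowns $\alpha,\beta,\lambda,y$. The index $v\in[0;M-1]$ is drawn uniformly and independently for each row.

An estimator receives $X$, $Y$ and $k$, with $\sigma=1$. The designs below are rational, with $O(\log n)$ bits per coordinate, and $Y$ is read to polynomially many bits.

**Theorem 3.2.** *Fix $d\ge0$, and suppose that one of the following holds.*

1. *$\mathsf U(r,\delta)$ is hard, $D\ge2r+1$, and $\gamma=\delta/(r+1)$.*
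2. *$\mathsf P$ is hard, $D\ge2$, and $\gamma=1/18$.*

*Then there are a universal $c>0$ and pairs $(n,k)$, one for each prime $p$, with $n\asymp k^{1+\gamma}\to\infty$ and the following property. Every randomized polynomial-time estimator $\tilde\theta$ satisfies, for all large $p$,*

$$\sup_X\ \sup_{\theta\in\Theta^{\rm rid}_X(d,k)}\mathbb E_\theta\|\tilde\theta-\theta\|^2\ge cn .$$

At these pairs the LSE has risk $O(n^{1/(1+\gamma)}\log n)$, while the estimator $Y$ has risk $n$.

**Remark 3.3.** The polynomial-time spectral algorithm of Kocurek and Manohar [KM25] for $\mathsf U$ uses about $p^{2r-1}$ equations, well above $p^{r+1+\delta}$. See [ABK26] for related attacks. We know no efficient algorithm for $\mathsf U(3,1/6)$, which gives $D=7$ and $\gamma=1/24$. The hypothesis asks more than the usual cryptographic one, which stops at $p^r$ equations, because it uses the size of the field.

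For the new ensemble $\mathsf P$ we have the following evidence.

**Proposition 3.4.** *With probability $1-o(1)$, every set of at most $cp^2$ rows of $\mathsf P$ is linearly independent.*

On this event any $cp^2$ entries of $A\omega+e$ are exactly uniform. Moreover, every nontrivial linear combination of the entries is within $e^{-cp}$ of uniform in total variation. Such properties do not by themselves imply hardness, as specially constructed expanders show [BLRS26, Ref26]. Our hypothesis concerns only the random ensemble.

## 4. Proofs for Section 2

### 4.1 Proof outline

For the lower bound, take a convex prism with $m$ long edges. Shave a thin rod off each edge, and cut what remains into $m$ plates across the axis.

A rod is convex as long as its inner face is a convex profile along the axis. A plate is convex as long as every profile is affine across that plate. Hence the $m$ profiles can be chosen independently, each with $m+1$ free values.

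The upper bounds count the ways in which a partition can label the design. In the plane only $O(k)$ pairs of cells are adjacent. For a continuous spline, each interface across which the polynomial changes is a linear factor of $q_i-q_j$. All these interfaces therefore depend on only $O(k)$ real parameters.

### 4.2 Groundwork

Fix $m\ge1$. We work in the box $B=[0,m]^2\times[-1,m^2+1]$, with coordinates $(u,v,z)$, and map it affinely to $[0,1]^3$ at the end. Put

$$\phi(v)=\max_{j\in[0;m]}(2jv-j^2),\qquad h_j(v)=(2j-1)v-j(j-1),\quad j\in[1;m].$$

The function $\phi$ is convex, and it is affine on each set $\{|v-j|\le1/2\}$. Direct calculation gives

$$h_j(v)-\phi(v)=\tfrac12-\big|v-j+\tfrac12\big|\qquad\text{on }[j-1,j].\tag{4.1}$$

By concavity, $h_j-\phi$ is negative outside this interval.

Choose numbers $\tau_{ij}\in[-1/2,1/2]$ for $i\in[0;m]$ and $j\in[1;m]$. Let $\bar g$ and $\tau_j$ be the piecewise linear interpolants on $[0,m]$ of $i\mapsto i^2+1$ and $i\mapsto\tau_{ij}$. Set

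$$g_j=\frac{\bar g+\tau_j}{16m^2}.$$

Then $0<g_j<1/4$. The second differences of $\bar g$ equal $2$ and those of $\tau_j$ are at least $-2$, so $g_j$ is convex. Define the following subsets of $B$:

$$\begin{aligned}
C_j&=\{\phi(v)\le z\le h_j(v)-g_j(u)\},&&j\in[1;m],\\
S_i&=\{i-1\le u\le i,\ \ z\ge\phi(v),\ \ z\ge h_j(v)-g_j(u)\text{ for all }j\},&&i\in[1;m],\\
F_j&=\{|v-j|\le1/2,\ \ z\le\phi(v)\},&&j\in[0;m].
\end{aligned}$$

**Lemma 4.1.** *For every choice of $(\tau_{ij})$, these $3m+1$ sets form a convex partition of $B$.*

*Proof.* The rod $C_j$ lies between a convex function and a concave one, so it is convex. The plate $S_i$ is convex because every $g_j$ is affine on $[i-1,i]$. The set $F_j$ is convex because $\phi$ is affine over it. All these sets have interior points.

The $F_j$ tile $\{z\le\phi(v)\}$. By (4.1), $C_j\subset\{j-1<v<j\}$, so the rods are disjoint. The plates tile the closure of the rest. ∎

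List the rods first, and let $f_\tau=a\,\mathbf 1\{C_1\cup\dots\cup C_m\}$ for a constant $a>0$. This is a $(d,-1,3m+1)$-spline for every $d$.

For a point with $v\in[j-1,j]$ and $z\ge\phi(v)$, define $\kappa=16m^2(h_j(v)-z)-\bar g(u)$. This quantity does not depend on $\tau$, and

$$f_\tau(u,v,z)=a\,\mathbf 1\{\tau_j(u)\le\kappa\}.\tag{4.2}$$

For $D>3$, take the product of each cell with $[0,1]^{D-3}$.

### 4.3 Lower bounds

*Proof of the lower bounds in Theorem 2.1.* We first prove the bound $k\log n$ in all three cases. Choose a design with distinct first coordinates in $(0,1)$. A B-spline of degree $d$ in the first coordinate has $d+2$ knots, is of class $C^{d-1}$, and can be made nonzero at exactly one design point. So $\Theta_X$ contains every $G$-sparse vector, where $G=\lfloor(k-1)/(d+2)\rfloor\asymp k$. Apply Lemma A.2 with $L=\lfloor n/G\rfloor$.

For part 2 we may now assume $k\ge4$. Put

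$$m=\lfloor(k-1)/3\rfloor,\qquad G=m\lceil m/2\rceil\asymp k^2,\qquad L=\lfloor n/G\rfloor\ge n^{1/3}.$$

Let $s_l=l/(L+1)$. For each odd $i\le m$ and each $j\in[1;m]$, form a group of $L$ design points by

$$u=i-1+s_l,\qquad v=j-\tfrac12,\qquad \kappa=-s_l^2/8,\qquad l\in[1;L].$$

These points satisfy $z>\phi(v)$ by (4.1). Put any remaining design points in the interior of $F_0$.

Select an arbitrary index $l$ in group $(i,j)$, and set

$$\tau_j(i-1+s)=(s_l^2-2s_ls)/8,\qquad0\le s\le1 .$$

This prescribes only $\tau_{i-1,j}$ and $\tau_{ij}$, and both lie in $[-1/4,1/8]$. Different groups use disjoint pairs of parameters.

At point $l'$ of the group, $\tau_j(u)-\kappa=(s_{l'}-s_l)^2/8$. By (4.2), $f_\tau$ equals $a$ at the selected point and zero at the others. Thus the selections in the $G$ groups are independent of one another, and Lemma A.2 gives risk at least $c\sigma^2k^2\log n$. ∎

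*Proof of Proposition 2.3.* Keep the same $m$, now at least $2$. Let $\tau_{ij}\in\{0,1/2\}$ for odd $i\le m-1$, and set all other parameters to zero. By (4.2), switching $\tau_{ij}$ changes $f_\tau$ by $a$ exactly on

$$U_{ij}=\big\{|u-i|<1,\ \ j-1\le v\le j,\ \ z\ge\phi(v),\ \ 0\le\kappa<(1-|u-i|)/2\big\}.$$

There are $m\lfloor m/2\rfloor$ such sets, and they are disjoint.

Each $U_{ij}$ lies over a $2\times1$ rectangle and has vertical thickness at most $1/(32m^2)$. Over the rectangle $|u-i|\le1/2$, $|v-j+1/2|\le1/8$, its thickness is at least $1/(64m^2)$.

In the coordinates of $B$, the lattice has horizontal spacing $m/N$ and vertical spacing $(m^2+2)/N$. So for $N\ge Cm^4$, each $U_{ij}$ accounts for $\asymp n/m^6$ design points.

Take $a^2=\sigma^2m^6/n$. The signals then form a hypercube of dimension $\asymp k^2$, with orthogonal edges of squared length $\asymp\sigma^2$. Assouad's lemma [Tsy09] completes the proof. ∎

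### 4.4 Upper bounds

We use the following result of Basu, Pollack and Roy [BPR05]. Let $\mathcal V\subset\mathbb R^{N'}$ be a real algebraic set of dimension $m'$, defined by polynomials of degree at most $\Delta$. Then $s\ge1$ polynomials of degree at most $\Delta$ realize at most

$$(m'+1)(4s)^{m'}(2\Delta)^{N'}\tag{4.3}$$

sign vectors in $\{-,0,+\}^s$ on $\mathcal V$. In particular, affine functions on $\mathbb R^D$ realize at most $Cn^{D+1}$ sign vectors on $n$ points.

*Proof of Proposition 2.2.* A labelling $\pi:[1;n]\to[1;k]$ defines a subspace of dimension at most $Ck$, consisting of the vectors $(q_{\pi(a)}(x_a))_{a\le n}$. By Lemma A.1, it suffices to cover $\Theta$ with the subspaces of $e^{C\psi}$ labellings.

*General partitions.* Separate each pair of cells by a hyperplane. The resulting halfspaces cut out $k$ polytopes in the cube, which contain the cells and have disjoint interiors. They must therefore equal the cells. So the labels $\iota(x_a)$ are determined by $\binom k2$ affine sign vectors, and

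$$\text{convex partitions induce at most }(Cn^{D+1})^{k^2}\text{ labellings of any }n\text{ points.}\tag{4.4}$$

This settles case 2.

*The plane.* Each cell is cut out by the lines along which it shares a segment with another cell. The adjacency graph is planar, so it has at most $3k$ edges. There are at most $k^{Ck}$ such graphs, and each gives at most $(Cn^3)^{3k}$ labellings. For $D=1$ the graph is a path. This settles case 1.

*Continuous splines.* Let $E$ be the set of pairs $e=\{i,j\}$ such that $P_i\cap P_j$ has dimension $D-1$ and $q_i\ne q_j$. Let $\ell_e$ be an affine function vanishing on $P_i\cap P_j$, with coefficient vector of norm one. By continuity, $q_i-q_j=\ell_e\rho_e$ for a nonzero polynomial $\rho_e$ of degree at most $d-1$.

For fixed $E$, consider the algebraic set

$$\mathcal V_E=\big\{(q,\ell,\rho,t):\ q_i-q_j=\ell_e\rho_e,\ \ \|\ell_e\|^2=1,\ \ t_e\|\rho_e\|^2=1\ \text{ for }e\in E\big\}.$$

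It lies in a space of dimension at most $Ck^2$ and is defined in degree at most $3$. A nonzero polynomial has only finitely many normalized affine factors. So the projection of $\mathcal V_E$ onto $q$ has finite fibres, and $\dim\mathcal V_E\le Ck$.

There are at most $2^{k^2}$ choices of $E$. By (4.3), the array of signs $(\operatorname{sgn}\ell_e(x_a))_{e,a}$ therefore takes at most $\exp(C(k\log n+k^2))$ values.

Fix such an array, and call two design points equivalent if all the $\ell_e$ have the same signs at both. Since $|E|\le k^2$, there are at most $Ck^{2D}$ classes. We claim that

$$f(x')=q_{\iota(x)}(x')\qquad\text{whenever }x\text{ and }x'\text{ are equivalent.}\tag{4.5}$$

Let $O$ be an open cell of the arrangement $\{\ell_e=0\}_{e\in E}$, intersected with $(0,1)^D$. A generic path in $O$ passes between cells of the partition only through $(D-1)$-dimensional interfaces. These do not belong to $E$, so $f$ is a single polynomial on $O$.

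Now approach $x$ from the interior of $P_{\iota(x)}$. This gives such an $O$ with $x\in\bar O$ and $f=q_{\iota(x)}$ on $O$. Equivalence gives $x'\in\bar O$, and continuity yields (4.5).

By (4.5), we may give every point the label of the first design point in its class. By (4.4), these representatives have at most $\exp(Ck^2\log k)$ labellings. Multiplying the two counts settles case 3. The upper bounds of Theorem 2.1 follow. ∎

## 5. Proofs for Section 3

*Proof of Proposition 3.1.* Each term of $f$ is a polynomial times the indicator of a halfspace. So the class lies in $(Cn^{D+1})^k$ subspaces of dimension at most $Ck$, and Lemma A.1 applies.

For $D=1$, use the LSE over piecewise polynomials with at most $k+1$ pieces. It is computed by dynamic programming [FKLW08], and the same lemma bounds its risk. ∎

### 5.1 Proof outline

We split each equation into two parts $L_i+R_i$. We add a random bit $s_i$ to its right-hand side, as in encryption from noisy linear equations [Ale03, Reg09]. The result $b_i$ is written into the design point.

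If the equation has no error, then $[b_i-R_i]-[L_i]=s_i$, except at a rare wrap-around. Both brackets are sawtooth ridge functions on blocks of the design, with directions determined by the unknowns. A block costs only $O(p)$ knots but contains polynomially more than $p$ points. So $s$ is a ridge spline with far fewer than $n$ knots.

If the right-hand sides are uniform, then $s$ is independent of the design and cannot be denoised.

### 5.2 Groundwork

Call a function $c\,\mathbf 1\{\langle w,x\rangle>t\}$ a *step*. For $r\ge2$, put $H=rp^2$. For $u\in[0;K-1]$, $z\in[0;p-1]^r$ and $\tau\in[0,1/p)$, define

$$\operatorname{enc}(u,z,\tau)=(z_1+Hu,\ z_2,\ \dots,\ z_{r-1},\ z_r+\tau)\in\mathbb R^r .$$

**Lemma 5.1.** *Let $L_0,\dots,L_{K-1}:\mathbb F_p^r\to\mathbb F_p$ be affine maps. On any finite set of encoded points, the function $\operatorname{enc}(u,z,\tau)\mapsto[L_u(z)]$ is a sum of at most $K(r+1)(rp+2)$ steps.*

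*Proof.* Let $a\in[0;p]^r$ with $a_1\ge1$, and let $x=\operatorname{enc}(u,z,\tau)$. Then

$$\lfloor\langle a,x\rangle\rfloor=a_1Hu+\langle a,z\rangle,\qquad0\le\langle a,z\rangle<H .$$

Different values of $u$ thus occupy disjoint ranges. Suppose $h:[0;H-1]\to\mathbb R$ is constant on each of $s$ consecutive runs. Then $\mathbf 1\{u=u_0\}\,h(\langle a,z\rangle)$ is a sum of $s+1$ steps in direction $a$.

Write $L_{u_0}(z)=\alpha+\langle a,z\rangle$, with representatives $a_1\in[1;p]$ and all other coefficients in $[0;p-1]$. Over the integers,

$$[L_{u_0}(z)]=\sum_{l=1}^ra_lz_l+\Big(\alpha-p\Big\lfloor\frac{\alpha+\langle a,z\rangle}p\Big\rfloor\Big).$$

The last term is a function of $\langle a,z\rangle$ with at most $rp+1$ runs.

Also $z_l=\lfloor\langle a^{(l)},z\rangle/p\rfloor$, where $a^{(1)}=p\mathbf e_1$ and $a^{(l)}=\mathbf e_1+p\mathbf e_l$ for $l\ge2$, and the $\mathbf e_l$ are the coordinate vectors. Each of these functions has $rp$ runs. Sum over the $r+1$ terms and over $u_0$. ∎

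**Lemma 5.2.** *On a finite design of distinct points, the indicator of one point is a sum of two steps. On any finite design, a step agrees with a ridge spline of degree $d$ having $d+1$ knots.*

*Proof.* For the first claim, project onto a direction that separates the points.

For the second, choose $h>0$ so that no value $\langle w,x_i\rangle$ lies in $(t,t+dh)$. The function

$$s\mapsto\frac1{d!\,h^d}\sum_{l=0}^d(-1)^l\binom dl(s-t-lh)_+^d$$

vanishes for $s\le t$, and equals one at every $s>t$ with $s\ge t+dh$. ∎

### 5.3 Main proof

*Proof of Theorem 3.2.* Constants may depend on $r$ and $\delta$ here. Put $k_1=p^{r+1}$ for $\mathsf U$ and $k_1=p^{18}$ for $\mathsf P$. In both cases $n\asymp k_1^{1+\gamma}$, $n\eta\le2k_1$ and $\eta\ge1/p$.

Given an instance $(A,w)$, draw independent fair bits $s_i\in\{0,1\}$ and independent standard normal $\varepsilon_i$. Set

$$b_i=w_i+s_i\in\mathbb F_p,\qquad Y_i=s_i+\varepsilon_i .$$

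**The design for $\mathsf U$.** Let $u_i,v_i\in[0;p^r-1]$ index the first $r$ and the last $r$ unknowns of row $i$. Let $z_i,z_i'$ be the corresponding coefficient vectors. Put

$$x_i=\big(\operatorname{enc}(u_i,z_i,0),\ \operatorname{enc}(v_i,(z'_i,[b_i]),0)\big)\in\mathbb R^{r}\times\mathbb R^{r+1}.$$

Two rows coincide with probability $O(n^2p^{-4r})=o(1)$. Otherwise the points are distinct.

Write $(A\omega)_i=L_i+R_i$ for the contributions of the two halves. Then $L_i$ is an affine function of $z_i$ determined by $u_i$ and $\omega$. Likewise $b_i-R_i$ is an affine function of $(z_i',b_i)$ determined by $v_i$ and $\omega$. By Lemma 5.1, both $[L_i]$ and $[b_i-R_i]$ are sums of $O(k_1)$ steps evaluated at $x_i$.

**The design for $\mathsf P$.** For the row $i=(u,\xi,j)$ with index $v$, put

$$x_i=\operatorname{enc}\Big(u,\ (\xi,j),\ \frac{pv+[b_i]}{p^2M}\Big)\in\mathbb R^2 .$$

These points are distinct. Let $L_i=\alpha_u+\xi\beta_u+j\lambda_u$ and $R_i=y_{j,v}$.

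By Lemma 5.1, $[L_i]$ is a sum of $O(Kp)=O(k_1)$ steps. The second coordinate of $x_i$ determines $(j,v,b_i)$, and hence $[b_i-R_i]$. It takes at most $p^2M=k_1$ values. So $[b_i-R_i]$ is a sum of $k_1$ steps.

In both cases, rescale the design into the unit cube and pad it with zero coordinates. This does not change the class of ridge splines.

**The test.** Run the estimator on $(X,Y,k)$, with $k$ chosen below, and stop it at its polynomial time bound. Clip its output to $[0,1]^n$ and call the result $\hat\theta$. Answer "uniform" with probability $\|\hat\theta-s\|^2/n$.

Let $v_0=\mathbb E\operatorname{Var}(s_1\mid Y_1)$, a positive universal constant.

**The uniform case.** Here $(A,b)$ is independent of $(s,\varepsilon)$, and $X$ is a function of $(A,b)$. So the conditional law of $s_i$ given $(X,Y)$ is its law given $Y_i$. Hence $\mathbb E\|\hat\theta-s\|^2\ge v_0n$, and the test answers "uniform" with probability at least $v_0$.

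**The planted case.** Here $b_i-R_i=L_i+s_i+e_i$. Therefore

$$s_i=[b_i-R_i]-[L_i]\qquad\text{unless }e_i\ne0\text{ or }[L_i]=p-1 .$$

Each $L_i$ is uniform on $\mathbb F_p$. The expected number of exceptions is thus at most $n(\eta+1/p)\le4k_1$. By Markov's inequality, there are at most $16k_1/v_0$ exceptions with probability at least $1-v_0/4$.

Correct each exception with two steps, and then convert every step to degree $d$, using Lemma 5.2. This shows that for a suitable integer $k\asymp k_1$,

$$\mathbb P\big(s\in\Theta^{\rm rid}_X(d,k)\big)\ge1-v_0/4-o(1).$$

Given $(X,s)$, the vector $Y$ follows (1.1) with $\theta_0=s$, and clipping cannot increase the loss. Suppose the worst-case risk of the estimator were at most $v_0n/4$. Then the test would answer "uniform" with probability at most $v_0/2+o(1)$.

Its advantage would be at least $v_0/2-o(1)$, and finite-precision sampling changes this only by $o(1)$. Hardness excludes such an advantage for all large $p$. The theorem follows with $c=v_0/4$. ∎

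## Appendix A. Auxiliary lemmas

**Lemma A.1.** *Suppose $\Theta\subset\mathbb R^n$ lies in the union of $J$ subspaces of dimension at most $s$, where $s\ge1$. Then its LSE satisfies, for every $\delta>0$,*

$$\mathbb E\|\hat\theta-\theta_0\|^2\le(1+\delta)\inf_{\theta\in\Theta}\|\theta-\theta_0\|^2+C(\delta)\sigma^2(s+\log J).$$

*Proof.* This is the standard argument; see [BM01]. Fix $\theta\in\Theta$. Let $Z$ be the largest norm of the projection of $\varepsilon$ onto $V+\mathbb R\theta$, over the $J$ subspaces $V$.

Since $\mathbb E\exp(Z^2/4\sigma^2)\le J2^{(s+1)/2}$, we have $\mathbb EZ^2\le4\sigma^2(s+1+\log J)$. The definition of $\hat\theta$ gives

$$\|\hat\theta-\theta_0\|^2\le\|\theta-\theta_0\|^2+2Z\big(\|\hat\theta-\theta_0\|+\|\theta-\theta_0\|\big).$$

Apply Young's inequality and take expectations. ∎

**Lemma A.2.** *Take $G$ disjoint groups of $L\ge3$ coordinates. Suppose that, for every $a>0$, $\Theta$ contains all vectors with one entry equal to $a$ in each group and zeros elsewhere. Then the minimax risk over $\Theta$ is at least $c\sigma^2G\log L$.*

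*Proof.* Put $a^2=\sigma^2(\log L)/10$, and draw the positions independently and uniformly. The Bayes risk is the sum of the Bayes risks of the groups.

Within a group, two hypotheses have Kullback–Leibler divergence $a^2/\sigma^2$. By Fano's inequality [Tsy09], the position is misidentified with probability at least $1/4$. A squared error below $a^2/2$ would identify it. So each group contributes at least $a^2/8$. ∎

*Proof of Proposition 3.4.* Consider a minimal dependent set of $t\le cp^2$ rows (3.1). Any two distinct vectors $(1,\xi,j)$ are linearly independent, so every $u$ that occurs does so at least three times. Every unknown $y_{j,v}$ that occurs does so at least twice.

With $s=\lfloor t/3\rfloor$, the number of index sets meeting the first condition is at most

$$\binom Ks\binom{sp^2}t\le(3eK/t)^{t/3}p^{2t}.$$

For a fixed index set, reveal the indices $v$ one at a time. The second condition requires at least $t/2$ of the rows to repeat an earlier unknown. This has probability at most $2^t(t/M)^{t/2}$.

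Since $K=p^{17}$ and $M=p^{16}$, the product of the two bounds is at most $\big(C(t/p^2)^{1/6}\big)^t$. For small $c$, the sum over $3\le t\le cp^2$ tends to zero by dominated convergence. ∎
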